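\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scattering for the radial focusing INLS equation]
{A pseudo-conformal proof of scattering for the radial focusing INLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing inhomogeneous nonlinear Schr\"odinger equation
$$
iu_t+\Delta u+|x|^{-b}|u|^\alpha u=0
$$
in dimension $N\geq2$, with $\alpha$ between the mass-critical and
energy-critical powers and $0<b<\min\{N/2,2\}$. We give a short proof of the
theorem of Farah and Guzm\'an that radial $H^1$ solutions below the ground state
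scatter. After a small free wave is subtracted, the solution has finite variance.
The sharp Gagliardo--Nirenberg inequality then turns the pseudo-conformal law
into a linear differential inequality, which forces the solution to decay. The
argument is the same in every dimension, and it uses neither
concentration-compactness nor a Morawetz estimate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the long-time behavior of solutions to the focusing
inhomogeneous nonlinear Schr\"odinger (INLS) equation
\begin{equation}\label{INLS}
\begin{cases}
i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0,& t\in\R,\ x\in\R^N,\\
u(0)=u_0\in H^1(\R^N).
\end{cases}
\end{equation}
The scaling of the equation preserves the $\dot H^{s_c}$ norm, where
$s_c=\frac N2-\frac{2-b}{\alpha}$. We assume throughout that
\begin{equation}\label{range}
N\geq2,\qquad 0<b<\min\Big\{\frac N2,2\Big\},\qquad
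\frac{4-2b}{N}<\alpha<\frac{4-2b}{N-2},
\end{equation}
with no upper bound on $\alpha$ when $N=2$. In particular $0<s_c<1$. The flow
conserves the mass and the energy,
$$
M[u]=\int|u|^2dx,\qquad
E[u]=\frac12\int|\nabla u|^2dx-\frac1{\alpha+2}\int|x|^{-b}|u|^{\alpha+2}dx.
$$
Let $U(t)=e^{it\Delta}$, and let $Q$ be the ground state, that is, the positive
radial $H^1$ solution of $\Delta Q-Q+|x|^{-b}Q^{\alpha+1}=0$.

\begin{definition}
We say that a global solution $u$ scatters as $t\to\pm\infty$ if $U(-t)u(t)$ has
a limit in $H^1(\R^N)$ as $t\to\pm\infty$.
\end{definition}

Our aim is an elementary proof of the following result.

\begin{theorem}\label{main}
Assume \eqref{range}. Let $u_0\in H^1(\R^N)$ be radial, with
\begin{equation}\label{EM}
E[u_0]^{s_c}M[u_0]^{1-s_c}<E[Q]^{s_c}M[Q]^{1-s_c}
\end{equation}
and
\begin{equation}\label{GM}
\|\nabla u_0\|_{L^2}^{s_c}\|u_0\|_{L^2}^{1-s_c}
<\|\nabla Q\|_{L^2}^{s_c}\|Q\|_{L^2}^{1-s_c}.
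\end{equation}
Then the solution of \eqref{INLS} is global and scatters as $t\to\pm\infty$.
\end{theorem}

Global existence is due to Farah \cite{Farah}. Farah and Guzm\'an
\cite[Theorem 1.3]{FG} proved scattering under the additional conditions
$b<\min\{N/3,1\}$ and, if $N=3$, $\alpha<3-2b$, so Theorem \ref{main} contains
their theorem. They used the concentration-compactness method of Kenig--Merle
\cite{KM} and Holmer--Roudenko \cite{HR}. The range \eqref{range} was later
reached by Campos \cite{Campos} for $N\geq3$, and by Xu--Zhao \cite{XZ} and Dinh
\cite{Dinh} for $N=2$. Non-radial data, which we do not treat, are considered in
\cite{CFGM,Murphy,CC}. What is new here is therefore the proof and not the
statement.

The simplest earlier proofs that we know of are those of
\cite{Campos,Murphy,CC} for $N\geq3$, modeled on Dodson--Murphy \cite{DM}, and
those of \cite{XZ,Dinh} for $N=2$, modeled on Arora--Dodson--Murphy \cite{ADM}.
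They localize both the virial identity and the coercivity estimate to large balls,
and obtain a Morawetz bound which says that the potential energy is small
\emph{on average} in time. A second argument, going back to Tao \cite{Tao}, is
then needed. The Duhamel integral is cut into a recent and a distant past, the two
parts are estimated separately, and a small data theorem is applied. The plane
requires its own treatment, because there the dispersive bound $|t|^{-N/2}$ is not
integrable at infinity.

We avoid all of these steps by showing directly that the solution is small at
\emph{every} large time.

\begin{proposition}\label{decay}{\bf (Decay)}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{Lp}
\lim_{t\to+\infty}\|u(t)\|_{L^p}=0\qquad\text{for all }2<p<\tfrac{2N}{N-2}.
\end{equation}
\end{proposition}

The proof uses the virial identity with the exact weight $|x|^2$ and one
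application of Gronwall's argument. Once \eqref{Lp} is known, a single
non-endpoint Strichartz pair suffices to conclude.

\begin{proposition}\label{scat}{\bf (Decay implies scattering)}
Let $u$ be a global solution of \eqref{INLS} which is bounded in $H^1(\R^N)$ and
satisfies \eqref{Lp}. Then $u$ scatters as $t\to+\infty$.
\end{proposition}

The ingredients have the following origins. The pseudo-conformal law is due to
Ginibre--Velo \cite{GV}. The sharp Gagliardo--Nirenberg inequality was applied to
a phase-modulated function by Banica \cite{Banica}. Duyckaerts--Roudenko
\cite{DR} combined that device with the virial identity for finite variance
solutions of the focusing NLS, and then obtained scattering from a separate
criterion. For mass-subcritical equations, Bellazzini--Forcella--Georgiev
\cite{BFG} use the pseudo-conformal transformation together with a variational
positivity argument. Estimating the pseudo-conformal energy of the solution minus
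a free wave is an idea used by Dodson \cite{Dodson} for the defocusing NLS; see
also Bourgain \cite{Bourgain}. The passage from decay to scattering is classical
\cite{LS,Caz}, and we handle the derivative of $|x|^{-b}$ by Hardy's inequality,
much as in \cite{Campos}. Our contribution is the observation that below the
ground state the pseudo-conformal law closes into a decay estimate, and that for
radial solutions this estimate survives the subtraction of a free wave which is
merely small in $H^1$.

Section \ref{S2} lists the results that we quote. Section \ref{S3} assembles the
proof of Theorem \ref{main} and explains the main computation. Proposition
\ref{scat} is proved in Section \ref{S4}, and Proposition \ref{decay} in Section
\ref{S5}.

\section{Notation and preliminaries}\label{S2}

\subsection{Some notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$ and $p'$ for the conjugate
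exponent. The bracket $\langle f,g\rangle$ is the extension of $\int f\bar g\,dx$
to $H^{-1}\times H^1$. We put $\widetilde p=\frac{2N}{N-2}$, with
$\widetilde p=\infty$ if $N=2$, and
$$
F(f)=|x|^{-b}|f|^\alpha f,\qquad
P(f)=\frac1{\alpha+2}\int|x|^{-b}|f|^{\alpha+2}dx,
$$
so that $E[f]=\frac12\|\nabla f\|_2^2-P(f)$. Finally, let
$$
B=\frac{N\alpha+2b}{2}=2+\alpha s_c>2,\qquad
\Lambda(f)=\frac{\|\nabla f\|_2^{s_c}\|f\|_2^{1-s_c}}
{\|\nabla Q\|_2^{s_c}\|Q\|_2^{1-s_c}}.
$$

\subsection{Basic estimates}
The results of this subsection are the only ones that we take from the
literature. The first is the Gagliardo--Nirenberg--Sobolev inequality
\begin{equation}\label{Sob}
\|f\|_p\lesssim\|\nabla f\|_2^{\nu}\|f\|_2^{1-\nu},\qquad
2\leq p<\widetilde p,\quad \nu=\frac N2-\frac Np.
\end{equation}
Together with H\"older's inequality on the unit ball, it gives
\begin{equation}\label{Hardy}
\big\||x|^{-a}f\big\|_2\lesssim\|f\|_{H^1},\qquad 0\leq a<1.
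\end{equation}

Call $(q,r)$ \emph{admissible} if $2<q<\infty$ and
$\frac2q=\frac N2-\frac Nr$. In that case $2<r<\widetilde p$, so $H^1\subset L^r$
and $L^{r'}\subset H^{-1}$.

\begin{lemma}[Strichartz estimates, {\cite[Theorem 2.3.3]{Caz}}]\label{Str}
Let $(q,r)$ be admissible, let $j\in\{0,1\}$, and let $I$ be an interval
containing $t_0$. If $f\in H^j$ and $g\in L^{q'}(I;W^{j,r'})$, then
$z(t)=U(t-t_0)f+i\int_{t_0}^tU(t-s)g(s)\,ds$ belongs to $C(I;H^j)$, and
$$
\|z\|_{L^\infty(I;H^j)}+\|z\|_{L^q(I;W^{j,r})}
\leq c_0\|f\|_{H^j}+c_0\|g\|_{L^{q'}(I;W^{j,r'})},
$$
where $c_0$ does not depend on $I$.
\end{lemma}

\begin{lemma}[Local theory, \cite{GS}; see also {\cite[Theorem 4.3.1]{Caz}}]
\label{LWP}
For every $u_0\in H^1$, problem \eqref{INLS} has a maximal solution, unique in the
class of continuous $H^1$-valued functions. It conserves $M$ and $E$, and it is
global if its $H^1$ norm stays bounded.
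\end{lemma}

By uniqueness, radial data give radial solutions.

\begin{lemma}[Sharp Gagliardo--Nirenberg inequality, \cite{Farah}]
For every $f\in H^1$,
\begin{equation}\label{GN}
B\,P(f)\leq\Lambda(f)^\alpha\,\|\nabla f\|_2^2,
\end{equation}
with equality for $f=Q$. In particular
$E[Q]=\frac{B-2}{2B}\|\nabla Q\|_2^2$.
\end{lemma}

\section{Outline of the proof of Theorem \ref{main}}\label{S3}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{trap} below, $u$ is global and bounded in $H^1$. Propositions
\ref{decay} and \ref{scat} show that it scatters as $t\to+\infty$. The function
$\overline{u(-t,x)}$ is a solution satisfying the same hypotheses, so $u$ also
scatters as $t\to-\infty$.
\end{proof}

To motivate the proof of Proposition \ref{decay}, suppose for a moment that
$xu_0\in L^2$, and set $v=e^{-i|x|^2/4t}u$. The pseudo-conformal law reads
$$
\frac{d}{dt}\big(t^2E[v]\big)=(B-2)\,t\,P(v).
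$$
The right-hand side has the unfavorable sign. However, $|v|=|u|$ and $u$ stays
below the ground state. We will see that this implies $(B-2)P(v)\leq2kE[v]$ for
some constant $k<1$. Hence $t^2E[v]=O(t^{2k})$, so $\|\nabla v\|_2\to0$, and
$\|u\|_p=\|v\|_p\to0$ by \eqref{Sob}.

For general $u_0$ we apply this computation to $u$ minus a free wave of $H^1$ norm
at most $\eps$. The equation then acquires an error term $e$. Radial symmetry
gives $\|xe\|_2\lesssim\eps$ for all time, and the conclusion becomes
$\limsup_{t\to\infty}E[v]\lesssim\eps$. Since $\eps$ is arbitrary, this is enough.

\section{Energy bounds and the Cauchy problem}\label{S4}

We first record that the bound \eqref{GN} persists under any change of phase.

\begin{lemma}\label{coer}
Let $f,v\in H^1$ satisfy $|v|=|f|$ and $\Lambda(f)^\alpha\leq k\leq1$. Then
\begin{itemize}
\item[(i)] $E[v]\geq\frac{B-2}{2B}\|\nabla v\|_2^2$,
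\item[(ii)] $(B-2)P(v)\leq2kE[v]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $BP(v)\leq k\|\nabla v\|_2^2$. Indeed, if
$\|\nabla v\|_2\leq\|\nabla f\|_2$, then $\Lambda(v)\leq\Lambda(f)$ and we apply
\eqref{GN} to $v$. Otherwise we apply \eqref{GN} to $f$ and use $P(v)=P(f)$.
Item (i) follows because $k\leq1$. Then
$(B-2)P(v)\leq k\frac{B-2}{B}\|\nabla v\|_2^2\leq2kE[v]$.
\end{proof}

The next lemma is the usual energy trapping argument \cite{HR,Farah,FG}.

\begin{lemma}\label{trap}
If \eqref{EM} and \eqref{GM} hold, then $u$ is global, bounded in $H^1$, and
$\sup_t\Lambda(u(t))<1$.
\end{lemma}

\begin{proof}
At any time when $\Lambda(u(t))\leq1$, Lemma \ref{coer} (i) gives
$\frac{B-2}{2B}\|\nabla u(t)\|_2^2\leq E[u_0]$. By the formula for $E[Q]$, at such
a time
$$
\Lambda(u(t))^2\leq
\frac{E[u_0]^{s_c}M[u_0]^{1-s_c}}{E[Q]^{s_c}M[Q]^{1-s_c}}<1.
$$
Since $\Lambda(u_0)<1$ and $\Lambda(u(t))$ is continuous, both bounds hold on the
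whole interval of existence. Lemma \ref{LWP} finishes the proof.
\end{proof}

We turn to the nonlinearity. Recall the pointwise bound
\begin{equation}\label{point}
|F(f)-F(g)|\lesssim|x|^{-b}\big(|f|^\alpha+|g|^\alpha\big)|f-g|.
\end{equation}

\begin{lemma}\label{NL}
There are an admissible pair $(q,r)$ with $q<\alpha+2$ and exponents
$p_1,p_2\in(2,\widetilde p)$ such that, for $f,g\in H^1$,
\begin{itemize}
\item[(i)] $\|F(f)-F(g)\|_{r'}\lesssim
\big(\|f\|_{H^1}^\alpha+\|g\|_{H^1}^\alpha\big)\|f-g\|_r$,
\end{itemize}
and, for $f\in H^1\cap W^{1,r}$,
\begin{itemize}
\item[(ii)] $\|F(f)\|_{W^{1,r'}}\lesssim\|f\|_{H^1}^\alpha\|f\|_{W^{1,r}}$,
\item[(iii)] $\|F(f)\|_{W^{1,r'}}\lesssim
\big(\|f\|_{p_1}+\|f\|_{p_2}\big)^{\alpha+2-q}\|f\|_{W^{1,r}}^{q-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given an admissible pair with $q<\alpha+2$, and $\theta\in\{0,q-2\}$, define $m$
and $p$ by
$$
\frac1m=\frac1{r'}-\frac1r=\frac{4}{Nq},\qquad
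\frac1m=\frac bN+\frac{\alpha-\theta}{p}+\frac\theta r.
$$
As $q\downarrow2$, we have $\frac Np\to\frac{2-b}{\alpha}=\frac N2-s_c$ and
$\frac N{r'}\to\frac N2+1$. Since $0<s_c<1$ and $b<\frac N2$, we can fix $q$ so
close to $2$ that $(b+1)r'<N$ and that $2<p<\widetilde p$ for both values of
$\theta$.

Take $2<p_1<p<p_2<\widetilde p$ close to $p$, and define $d_j$ by
$\frac1m=\frac1{d_j}+\frac{\alpha-\theta}{p_j}+\frac\theta r$. Then
$d_2<\frac Nb<d_1<\infty$, so $|x|^{-b}$ lies in $L^{d_1}(|x|>1)$ and in
$L^{d_2}(|x|<1)$. H\"older's inequality on these two regions gives
\begin{equation}\label{V}
\big\||x|^{-b}|f|^\alpha\big\|_m\lesssim
\big(\|f\|_{p_1}+\|f\|_{p_2}\big)^{\alpha-\theta}\|f\|_r^\theta .
\end{equation}
For $\theta=0$ the right-hand side is $\lesssim\|f\|_{H^1}^\alpha$, and (i)
follows from \eqref{point}.

Now let $f\in C_0^\infty$, and put $\psi=|f|^{\alpha+1}$ and $\mu=(b+1)r'<N$. From
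$\operatorname{div}(|x|^{-\mu}x)=(N-\mu)|x|^{-\mu}$ we get
\begin{align*}
(N-\mu)\big\||x|^{-b-1}\psi\big\|_{r'}^{r'}
&=-r'\int|x|^{-\mu}\psi^{r'-1}\,x\cdot\nabla\psi\,dx\\
&\leq r'\big\||x|^{-b-1}\psi\big\|_{r'}^{r'-1}
\big\||x|^{-b}\nabla\psi\big\|_{r'}.
\end{align*}
This is Hardy's inequality
$\||x|^{-b-1}\psi\|_{r'}\lesssim\||x|^{-b}\nabla\psi\|_{r'}$. Since
$|\nabla\psi|\lesssim|f|^\alpha|\nabla f|$ and
$|\nabla F(f)|\lesssim|x|^{-b}|f|^\alpha|\nabla f|+|x|^{-b-1}\psi$, we obtain
$$
\|F(f)\|_{W^{1,r'}}\lesssim
\big\||x|^{-b}|f|^\alpha\big\|_m\|f\|_{W^{1,r}}.
$$
Inserting \eqref{V} with $\theta=0$ gives (ii). Inserting it with $\theta=q-2$,
and the corresponding $p_1,p_2$, gives (iii). Both extend to $H^1\cap W^{1,r}$ by
density, using (i) and the reflexivity of $W^{1,r'}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{scat}]
Let $K>\sup_t\|u(t)\|_{H^1}$, and let $(q,r)$ be the pair of Lemma \ref{NL}.

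We first check, by Kato's argument \cite{Kato}, that
$u\in L^q_{\rm loc}(\R;W^{1,r})$. For $I=[t_0,t_0+\tau]$, the set
$$
\big\{z:\ \|z\|_{L^\infty(I;H^1)}+\|z\|_{L^q(I;W^{1,r})}\leq2c_0K\big\}
$$
is complete for the distance of $L^q(I;L^r)$. Consider on it the map
$$
z\mapsto U(t-t_0)u(t_0)+i\int_{t_0}^tU(t-s)F(z(s))\,ds.
$$
We have $\|\cdot\|_{L^{q'}(I)}\leq\tau^{1-2/q}\|\cdot\|_{L^q(I)}$. Hence, by Lemma
\ref{Str} and Lemma \ref{NL} (i)--(ii), this map is a contraction of the set into
itself if $\tau=\tau(K)$ is small. The fixed point lies in $C(I;H^1)$, so it
equals $u$.

Thus $Y(t)=\|u\|_{L^q([T,t];W^{1,r})}$ is finite and continuous for $t\geq T$,
with $Y(T)=0$. Since $(q-1)q'=q$, Lemma \ref{NL} (iii) and \eqref{Lp} give
\begin{equation}\label{boot}
\|F(u)\|_{L^{q'}([T,t];W^{1,r'})}\leq\eta(T)\,Y(t)^{q-1},
\qquad\text{where }\lim_{T\to+\infty}\eta(T)=0.
\end{equation}
By Lemma \ref{Str}, $Y\leq c_0K+c_0\eta(T)Y^{q-1}$. Fix $T$ with
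$\eta(T)(2c_0K)^{q-1}<K$. Then $Y$ never takes the value $2c_0K$, so it stays
below that value, and \eqref{boot} shows that
$F(u)\in L^{q'}([T,\infty);W^{1,r'})$. Using Lemma \ref{Str} again,
$$
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{H^1}
\leq c_0\|F(u)\|_{L^{q'}([t_1,t_2];W^{1,r'})}\to0
$$
as $t_1,t_2\to+\infty$.
\end{proof}

\section{Pseudo-conformal energy and decay}\label{S5}

Radial symmetry enters only through the following lemma, which says that the
nonlinearity absorbs a full power of $|x|$.

\begin{lemma}\label{rad}
If $f,g\in H^1$ are radial, then
$$
\big\|x\big(F(f)-F(g)\big)\big\|_2\lesssim
\big(\|f\|_{H^1}^\alpha+\|g\|_{H^1}^\alpha\big)\|f-g\|_{H^1}.
$$
\end{lemma}

\begin{proof}
Let $0\leq a<1$. Following Strauss \cite{Strauss}, and using \eqref{Hardy},
$$
|x|^{N-1-a}|f(x)|^2
\leq2\int_{|x|}^\infty\rho^{N-1-a}|f||\partial_\rho f|\,d\rho
\lesssim\big\||x|^{-a}f\big\|_2\|\nabla f\|_2\lesssim\|f\|_{H^1}^2.
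$$
Therefore
$$
|x|^{-b}|f(x)|^\alpha\lesssim|x|^{-\kappa(a)}\|f\|_{H^1}^\alpha,\qquad
\kappa(a)=b+\frac{\alpha(N-1-a)}{2}.
$$
We have $\kappa(0)\geq B/2>1$ because $N\geq2$, and $\kappa(1)<2$ by
\eqref{range}. So we can choose $a\in[0,1)$ with $1\leq\kappa(a)<2$. The lemma now
follows from \eqref{point} and from \eqref{Hardy} with exponent $\kappa(a)-1$.
\end{proof}

We also need the classical virial identities for the equation with an error term.
They are verified at the end of the section.

\begin{proposition}\label{vir}{\bf (Virial identities)}
Let $w\in C([0,\infty);H^1)$ be a radial solution of
$$
i\partial_tw+\Delta w+F(w)+e=0,
$$
where $e\in C([0,\infty);H^{-1})$, $xe\in C([0,\infty);L^2)$ and $xw(0)\in L^2$.
Then $xw\in C([0,\infty);L^2)$ and
\begin{equation}\label{growth}
\|xw(t)\|_2\leq\|xw(0)\|_2
+\int_0^t\big(2\|\nabla w\|_2+\|x(F(w)+e)\|_2\big)ds.
\end{equation}
Moreover, $X=\|xw\|_2^2$ and $A=\im\int\bar w\,x\cdot\nabla w\,dx$ are $C^1$
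functions of $t$, with
\begin{align}
X'&=4A-2\im\int(xe)\cdot(x\bar w)\,dx,\label{X}\\
A'&=2\|\nabla w\|_2^2-2BP(w)
-2\re\int(xe)\cdot\nabla\bar w\,dx-N\re\langle e,w\rangle.\label{A}
\end{align}
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{decay}]
By Lemma \ref{trap} we can fix $k$ with
$\sup_t\Lambda(u(t))^\alpha<k<1$. Given $0<\eps<1$, choose a radial
$\varphi\in C_0^\infty(\R^N)$ with $\|u_0-\varphi\|_{H^1}\leq\eps$, and set
$$
w(t)=u(t)-U(t)(u_0-\varphi),\qquad e=F(u)-F(w).
$$
Then $w$ is radial, $w(0)=\varphi$, $i\partial_tw+\Delta w+F(w)+e=0$, and
$$
\|u(t)-w(t)\|_{H^1}\leq\eps\qquad\text{for all }t.
$$
The constants below may depend on $u_0$ and $k$, but not on $\eps$, $\varphi$ or
$t$.

\smallskip
\noindent{\it Step 1. The errors.}
Both $u(t)$ and $w(t)$ stay in a fixed ball of $H^1$. On this ball $\Lambda$ is
uniformly continuous, so for $\eps$ small enough
\begin{equation}\label{below}
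\Lambda(w(t))^\alpha\leq k\qquad\text{for all }t.
\end{equation}
On the same ball $F:H^1\to H^{-1}$ is Lipschitz by Lemma \ref{NL} (i). So is $E$,
because $(\alpha+2)P(f)=\langle F(f),f\rangle$. Using also Lemma \ref{rad} and
$E[u(t)]=E[u_0]$, we find
\begin{equation}\label{err}
\|e(t)\|_{H^{-1}}+\|xe(t)\|_2+\big|E[w(t)]-E[u_0]\big|\lesssim\eps
\qquad\text{for all }t.
\end{equation}
These two lemmas also show that $e\in C([0,\infty);H^{-1})$ and
$xe\in C([0,\infty);L^2)$, so Proposition \ref{vir} applies. The integrand in
\eqref{growth} is bounded, by Lemma \ref{rad}. Hence
\begin{equation}\label{lin}
\|xw(t)\|_2\lesssim t\qquad\text{for }t\geq t_0:=1+\|x\varphi\|_2.
\end{equation}

\smallskip
\noindent{\it Step 2. The differential inequality.}
For $t\geq t_0$, define
$$
v(t)=e^{-i|x|^2/4t}w(t),\qquad
h(t)=t^2E[u_0]-\frac t2A(t)+\frac18X(t).
$$
Then $v(t)\in H^1$, $P(v)=P(w)$, and
$$
\|\nabla v\|_2^2=\Big\|\nabla w-\frac{ix}{2t}w\Big\|_2^2
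=\|\nabla w\|_2^2-\frac At+\frac X{4t^2}.
$$
By \eqref{err}, it follows that
\begin{equation}\label{hE}
h(t)=t^2E[v(t)]+O(\eps t^2).
\end{equation}
Now differentiate $h$ by means of \eqref{X} and \eqref{A}. The terms containing
$e$ contribute $O(\eps t)$, by \eqref{err} and \eqref{lin}. Replacing $E[u_0]$ by
$E[w]$ costs another $O(\eps t)$. Thus
\begin{align*}
h'&=2tE[u_0]-\frac t2A'+\frac18(X'-4A)\\
&=2tE[w]-t\|\nabla w\|_2^2+tBP(w)+O(\eps t)\\
&=(B-2)\,t\,P(v)+O(\eps t).
\end{align*}
By \eqref{below} and Lemma \ref{coer} (ii), $(B-2)P(v)\leq2kE[v]$. In view of
\eqref{hE}, we arrive at
\begin{equation}\label{ode}
h'(t)\leq\frac{2k}{t}\,h(t)+C\eps t,\qquad t\geq t_0.
\end{equation}

\smallskip
\noindent{\it Step 3. Conclusion.}
Inequality \eqref{ode} says that $(t^{-2k}h)'\leq C\eps t^{1-2k}$. Since $k<1$,
integration gives
$$
\frac{h(t)}{t^2}\leq\frac{t_0^{-2k}h(t_0)}{t^{2-2k}}+\frac{C\eps}{2-2k},
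$$
and the first term on the right tends to zero as $t\to+\infty$. By \eqref{hE} and
Lemma \ref{coer} (i),
$$
\limsup_{t\to+\infty}\|\nabla v(t)\|_2^2\lesssim\eps.
$$
Let $2<p<\widetilde p$ and $\nu=\frac N2-\frac Np>0$. As $|v|=|w|$, inequality
\eqref{Sob} yields
$$
\limsup_{t\to+\infty}\|u(t)\|_p
\leq\limsup_{t\to+\infty}\big(\|v(t)\|_p+\|u(t)-w(t)\|_p\big)
\lesssim\eps^{\nu/2}+\eps.
$$
The left-hand side does not depend on $\eps$, so it is zero.
\end{proof}

It remains to justify the virial identities.

\begin{proof}[\bf Proof of Proposition \ref{vir}]
Put $g=F(w)+e$, so that $\partial_tw=i(\Delta w+g)$. By Lemmas \ref{NL} (i) and
\ref{rad}, $g$ is continuous in $H^{-1}$ and $xg$ is continuous in $L^2$. We claim
that
\begin{align}
xw(t)&=U(t)(xw(0))+i\int_0^tU(t-s)(xg-2\nabla w)\,ds,\label{v1}\\
X'&=4A-2\im\int(xg)\cdot(x\bar w)\,dx,\label{v2}\\
A'&=2\|\nabla w\|_2^2-2\re\int(xg)\cdot\nabla\bar w\,dx
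-N\re\langle g,w\rangle.\label{v3}
\end{align}
These statements concern only the linear equation with source $g$.

Suppose first that, for every $n$, $w(0)$ and $xw(0)$ lie in $H^n$, while $g$ and
$xg$ are continuous in $H^n$. Duhamel's formula and the identity
$xU(t)=U(t)(x-2it\nabla)$ show that $w$ and $xw$ are $C^1$ with values in every
$H^n$. Then
$$
\partial_t(xw)=i\Delta(xw)+i(xg-2\nabla w).
$$
This gives \eqref{v1}, and pairing it with $xw$ gives \eqref{v2}. Integration by
parts gives
$$
A'=-\im\int\partial_tw\,(2x\cdot\nabla\bar w+N\bar w)\,dx
=-\re\int(\Delta w+g)(2x\cdot\nabla\bar w+N\bar w)\,dx
$$
and $\re\int\Delta w\,(2x\cdot\nabla\bar w+N\bar w)\,dx=-2\|\nabla w\|_2^2$, which
proves \eqref{v3}.

In general, let $w_\delta=e^{\delta\Delta}w$ and $g_\delta=e^{\delta\Delta}g$ for
$0<\delta\leq1$. Because
$$
xe^{\delta\Delta}f=e^{\delta\Delta}(xf)-2\delta\nabla e^{\delta\Delta}f,
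$$
the previous case applies to $(w_\delta,g_\delta)$. By Plancherel's theorem, the
operators $\delta\nabla e^{\delta\Delta}:H^{-1}\to L^2$ are uniformly bounded and
tend to zero strongly as $\delta\to0$. Hence $xw_\delta(0)\to xw(0)$ in $L^2$ and,
locally uniformly in time,
$$
w_\delta\to w\ \text{ in }H^1,\qquad g_\delta\to g\ \text{ in }H^{-1},\qquad
xg_\delta\to xg\ \text{ in }L^2.
$$
Formula \eqref{v1} for $w_\delta$ then shows that $xw_\delta$ converges in $L^2$,
locally uniformly in time, and the limit can only be $xw$. We may therefore pass
to the limit in \eqref{v1} and in the integrated forms of \eqref{v2} and
\eqref{v3}, whose right-hand sides are continuous in $t$. The claim is proved, and
\eqref{growth} follows from \eqref{v1}.

Finally we evaluate the contribution of $F(w)$. In \eqref{v2} it vanishes, since
$F(w)\bar w$ is real. For radial $f\in C_0^\infty$, we have
\begin{align*}
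2\re\int xF(f)\cdot\nabla\bar f\,dx+N\langle F(f),f\rangle
&=\frac2{\alpha+2}\int|x|^{-b}x\cdot\nabla|f|^{\alpha+2}dx+N(\alpha+2)P(f)\\
&=\big(N(\alpha+2)-2(N-b)\big)P(f)=2BP(f).
\end{align*}
By density and Lemmas \ref{NL} (i) and \ref{rad}, the first and last expressions
agree for every radial $f\in H^1$. Thus \eqref{v2} and \eqref{v3} reduce to
\eqref{X} and \eqref{A}.
\end{proof}

\end{document}
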